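\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\cM{\mathcal{M}}
\newcommand\cI{\mathcal{I}}
\newcommand\cC{\mathcal{C}}
\newcommand\cT{\mathcal{T}}
\newcommand\Sep{\mathfrak{S}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Derivations in algebras with zero weak radical]{Continuity of derivations in nonassociative algebras with zero weak radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume that every map from the Cantor space to itself is continuous on a non-meagre set, which is consistent with ZFC by a theorem of Shelah. We prove that then every derivation of a complete normed complex algebra with zero weak radical is continuous. No identity is imposed on the algebra, so the general nonassociative Johnson--Sinclair theorem is consistent with ZFC. We give applications to simple algebras, to Banach--Lie algebras, and to the closed span of the commutators in $L^1(G)$.
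\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is \cite{ABEGV}, where derivations of an associative algebra $A$ are recognized by means of the space $[A,A]$, with applications to continuous maps on the group algebra $L^1(G)$. For derivations of $L^1(G)$, continuity is no restriction: by the theorem of Johnson and Sinclair \cite{JS}, all derivations of a semisimple Banach algebra are continuous. The closure of $[A,A]$, however, is in general only a Lie algebra, and their theorem says nothing about its derivations. This leads to a basic question of automatic continuity theory: does the Johnson--Sinclair theorem depend on associativity at all?

For its companion, Johnson's uniqueness-of-norm theorem, the question was settled in 1985 by Rodr\'{\i}guez Palacios \cite{R}, who introduced the following notion. Throughout, an \emph{algebra} is a complex Banach space $A$ with a bilinear, not necessarily associative, product such that $\|xy\|\le\|x\|\|y\|$. We write $L_ax=ax$ and $R_ax=xa$. An associative algebra of linear operators on $A$ is \emph{full} if, whenever it contains an operator $T$ with $1-T$ bijective, it also contains $1-(1-T)^{-1}$. We denote by $FM(A)$ the smallest full one that contains all $L_a$ and $R_a$.

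\begin{definition}
The \emph{weak radical} of $A$ is the largest $FM(A)$-invariant subspace of $A$ consisting of elements $a$ such that $L_a$ and $R_a$ lie in the Jacobson radical of $FM(A)$.
\end{definition}

The weak radical is an ideal, and it vanishes if $A$ is simple or semisimple. The main result of \cite{R} is that an algebra with zero weak radical has a unique complete algebra norm topology. Whether its derivations are continuous has, as far as we know, remained open, even for simple algebras. We refer to \cite{R2,V3} and \cite[Section~4.4]{CR} for accounts of this circle of problems.

Our main result, Theorem~\ref{main}, states that \emph{every derivation of every algebra with zero weak radical is continuous}, under the following hypothesis on the Cantor space $\Omega=\{0,1\}^{\mathbb N}$.
\begin{itemize}
\item[(NM)] For every map $h\colon\Omega\to\Omega$ there is a non-meagre set $W\subseteq\Omega$ such that $h|_W$ is continuous.
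\end{itemize}
Shelah \cite[Theorem~1.4]{Sh} proved that (NM) is consistent with ZFC, provided that ZFC is consistent. Hence no counterexample can be constructed in ZFC. This falls short of a proof in ZFC, and we do not know whether (NM) can be removed.

In Section~\ref{s2} we attach to a derivation an ideal $\cI$ of operators, and describe the structure that a discontinuous derivation would produce.

In Section~\ref{s3} we prove, in ZFC, that a derivation of an algebra with zero weak radical is continuous as soon as all operators in $\cI$ have countable spectrum.

In Section~\ref{s4} we show that under (NM) these spectra are always countable. We then give some applications and compare our theorem with earlier results.

\section{Discontinuous derivations}\label{s2}

From now on, $D$ is a \emph{derivation} of an algebra $A$, that is, a linear map $A\to A$ with $D(xy)=(Dx)y+x(Dy)$. We write $B(X)$ for the bounded operators on a Banach space $X$, and $\spec(T)$ for the spectrum of $T$.

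For $T\in B(A)$ put $T'=DT-TD$. We have $L_a'=L_{Da}$, $R_a'=R_{Da}$, and $(T^{-1})'=-T^{-1}T'T^{-1}$ if $T$ is invertible. So the operators $T\in B(A)$ with $T'$ bounded form a full algebra containing $FM(A)$. In other words, $T$ and $T'$ are bounded for every $T$ in
\[
\cM=\C1+FM(A).
\]
We call a subspace of $A$ \emph{invariant} if it is invariant under $\cM$. Invariant subspaces are ideals.

For a closed invariant subspace $N$, let
\[
\Sep(N)=\{s\in A: \text{there are $x_n\in N$ with $x_n\to0$ and $Dx_n\to s$}\}
\]
be the separating space of $D|_N$. It is again closed and invariant. We put $\Sep=\Sep(A)$ and
\[
\cI=\operatorname{span}\{UL_sV,\ UR_sV : U,V\in\cM,\ s\in\Sep\}.
\]
This is an ideal of $\cM$ whose elements map $A$ into $\Sep$.

We will use two standard facts. The first is that, for $U\in B(A)$, the map $UD|_N$ is continuous if and only if $U\Sep(N)=\{0\}$; see \cite[Chapter~1]{Si}. The second is the stability lemma of Jewell and Sinclair \cite{JeS}. In our situation it says that, for every sequence $(V_n)$ in $\cM$,
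\begin{equation}\label{stab}
\text{the sequence }\overline{V_1\cdots V_n\Sep(N)}\text{ is eventually constant.}
\end{equation}

\begin{lemma}\label{weak}
Let $A$ have zero weak radical, and let $J$ be a nonzero closed invariant subspace.
\begin{enumerate}
\item[(i)] There are $s\in J$ and $S\in\cM$ such that $SL_s$ or $SR_s$ is not quasinilpotent.
\item[(ii)] $J^2\ne\{0\}$.
\item[(iii)] If $J\subseteq\Sep$, then $J\cap\Sep(J)\ne\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then for each $s\in J$ the left ideals $\cM L_s$ and $\cM R_s$ of $FM(A)$ consist of elements that are quasi-invertible in $FM(A)$. Thus $J$ lies in the weak radical, a contradiction.

If $J^2=\{0\}$, then $(SL_s)^2=(SR_s)^2=0$ for all $s\in J$ and $S\in\cM$. So (ii) follows from (i).

Let $J\subseteq\Sep$ and $s,x\in J$. Choose $a_n\to0$ with $Da_n\to s$. Then $a_nx\in J$, $a_nx\to0$, and $D(a_nx)\to sx$. Hence $J^2\subseteq J\cap\Sep(J)$, which gives (iii).
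\end{proof}

The next lemma is the gliding hump argument of \cite{JS}.

\begin{lemma}\label{hump}
There do not exist closed invariant subspaces $N_1\supseteq N_2\supseteq\cdots$ and operators $U_k\in\cM$ such that $U_kN_{k+1}=\{0\}$ and $U_k\Sep(N_k)\neq\{0\}$ for all $k$.
\end{lemma}

\begin{proof}
Suppose they exist. Then $DU_k=U_kD+U_k'$ is discontinuous on $N_k$. We can therefore choose, successively, $x_k\in N_k$ with $\|x_k\|\le2^{-k}$ and
\[
\|DU_kx_k\|>k\|U_k\|+\|U_k'\|+\|DU_k(x_1+\dots+x_{k-1})\|.
\]
Put $x=\sum_kx_k$. Since $U_kx=U_k(x_1+\dots+x_k)$, we get
\[
\|U_k\|\|Dx\|+\|U_k'\|\ge\|DU_kx\|>k\|U_k\|+\|U_k'\|.
\]
Thus $\|Dx\|>k$ for all $k$, which is absurd.
\end{proof}

The following reduction is in the spirit of Cusack's work \cite{Cu} on associative algebras.

\begin{proposition}\label{red}
Suppose that $A$ has zero weak radical and $D$ is discontinuous. Then there are a minimal nonzero closed invariant subspace $I\subseteq\Sep$ and an operator $U\in\cI$ such that the space $E=\overline{UI}$ and the unital subalgebra
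\[
\cC=\{(\alpha1+UV)|_E:\alpha\in\C,\ V\in\cM\}
\]
of $B(E)$ have the following properties:
\begin{enumerate}
\item[(i)] every nonzero element of $\cC$ has dense range;
\item[(ii)] $\cC e$ is dense in $E$ for every nonzero $e\in E$;
\item[(iii)] $E$ is infinite-dimensional.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\Sep\ne\{0\}$. There is a nonzero closed invariant subspace $N\subseteq\Sep$ with the following property, in which $Z=\Sep(N)$:
\begin{itemize}
\item[$(*)$] if $U\in\cM$ vanishes on a nonzero invariant subspace of $N$, then $UZ=\{0\}$.
\end{itemize}
Indeed, otherwise we could start from $N_1=\Sep$ and construct the sequences excluded by Lemma~\ref{hump}.

By Lemma~\ref{weak}, $N\cap Z$ is nonzero and contains an element $b$ with $L_bZ\ne\{0\}$. By \eqref{stab}, there is $U\in L_b\cM\subseteq\cI$ such that $E=\overline{UZ}$ is nonzero and
\begin{equation}\label{unif}
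\text{for each $V\in\cM$, the space $UVZ$ is either $\{0\}$ or dense in $E$.}
\end{equation}

Let $J$ be any nonzero closed invariant subspace of $N\cap Z$. Since $J^2\neq\{0\}$, property $(*)$ provides $V\in\cM$ and $x,y\in J$ with $UV(xy)\ne0$. By \eqref{unif}, $UVL_xZ$ is dense in $E$. As $VL_xZ\subseteq J$, it follows that $E=\overline{UJ}\subseteq J$. Hence the intersection $I$ of all such $J$ is nonzero. It is a minimal nonzero closed invariant subspace, and $E=\overline{UI}$.

Now (i) follows from \eqref{unif} and the identity $(\alpha1+UV)U=U(\alpha1+VU)$. If $0\ne e\in E$, then $\cM e$ is dense in $I$, so $U\cM e$ is dense in $E$. This proves (ii).

Finally, Lemma~\ref{weak}(iii) and the minimality of $I$ give $I\subseteq\Sep(I)$. If $E$ were finite-dimensional, then $DU|_I$, and hence $UD|_I$, would be continuous. This would imply $UI\subseteq U\Sep(I)=\{0\}$.
\end{proof}

\section{Countable spectra}\label{s3}

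We need the following theorem of Aupetit and Zem\'anek \cite{AZ} (see also \cite[Section~7.2]{Au}). They proved it for all analytic multifunctions with countable values; we state the case of spectra.

\begin{theorem}[Aupetit--Zem\'anek]\label{az}
Let $E$ be a Banach space and let $\Phi$ be a holomorphic map from a domain in $\C$ to $B(E)$ such that $\spec(\Phi(t))$ is countable for every $t$. Then $\{t:0\in\spec(\Phi(t))\}$ is either countable or the whole domain.
\end{theorem}

Let $X$ and $E$ be Banach spaces and let $\gamma\colon X\to B(E)$ be a bounded linear map. We call $(w,e)\in X\times E$ a \emph{regular zero} of $\gamma$ if
\[
e\neq0,\qquad \gamma(w)e=0,\qquad \gamma(X)e+\gamma(w)E=E.
\]
The last condition means that the derivative of $(x,g)\mapsto\gamma(x)g$ at $(w,e)$ is surjective. The next lemma is thus a case of Graves' theorem \cite{G}.

\begin{lemma}\label{graves}
Let $(w,e)$ be a regular zero of $\gamma$. There is $K>0$ such that, whenever $\tilde\gamma$ is close enough to $\gamma$ and $(\tilde w,\tilde e)$ is close enough to $(w,e)$, the map $\tilde\gamma$ has a regular zero at distance at most $K\|\tilde\gamma(\tilde w)\tilde e\|$ from $(\tilde w,\tilde e)$.
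\end{lemma}

\begin{proof}
Let $\Lambda$ be the derivative just mentioned, and choose $\kappa$ such that each $g\in E$ has a preimage under $\Lambda$ of norm at most $\kappa\|g\|$. Put $F(x,g)=\tilde\gamma(x)g$. On a fixed small ball around $(w,e)$, the map $F-\Lambda$ has Lipschitz constant at most $1/(2\kappa)$ for all $\tilde\gamma$ close to $\gamma$. Put $\xi_0=(\tilde w,\tilde e)$ and $\xi_{n+1}=\xi_n-\zeta_n$, where $\Lambda\zeta_n=F(\xi_n)$ and $\|\zeta_n\|\le\kappa\|F(\xi_n)\|$. Then $\|F(\xi_{n+1})\|\le\|F(\xi_n)\|/2$. So the sequence stays in the ball and converges to a zero of $F$ within $2\kappa\|F(\xi_0)\|$ of $\xi_0$. The derivative of $F$ there is within $1/(2\kappa)$ of $\Lambda$, and is therefore surjective.
\end{proof}

\begin{lemma}\label{zero}
Suppose that $1\in\gamma(X)$ and that every nonzero operator in $\gamma(X)$ has dense range and countable spectrum. Then $\gamma(w)=0$ for every regular zero $(w,e)$ of $\gamma$.
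\end{lemma}

\begin{proof}
Call $w\in X$ \emph{good} if $\gamma(w)\neq0$ and $(w,e)$ is a regular zero for some $e$. We first prove the following claim.

\smallskip
\emph{Let $f$ be an $X$-valued polynomial, let $F$ be a finite subset of the open unit disc, and let $t_0\in F$ be such that $f(t_0)$ is good. Then there are a point $t_1\notin F$ arbitrarily close to $t_0$ and a polynomial $\tilde f$ arbitrarily close to $f$ on $\{|t|\le2\}$, such that $\tilde f=f$ on $F\cup\{1\}$ and $\tilde f(t_1)$ is good.}
\smallskip

Put $w=f(t_0)$ and let $(w,e)$ be a regular zero. Choose a scalar polynomial $q$ that vanishes on $F\cup\{1\}$ and has $\dot q(t_0)=1$, where the dot denotes $d/dt$. Since $\gamma(w)$ has dense range, we can choose $g\in E$ so that $\gamma(\dot f(t_0))e+\gamma(w)g$ is as small as we please. By regularity and the open mapping theorem, this vector equals $-\gamma(k)e-\gamma(w)g_1$ with $k\in X$ and $g_1\in E$ small. Replacing $f$ by $f+qk$ and $g$ by $g+g_1$, we may therefore assume that
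\[
\gamma(\dot f(t_0))e+\gamma(w)g=0 .
\]
It follows that $\gamma(f(t_0+h))(e+hg)=O(h^2)$ as $h\to0$. By Lemma~\ref{graves}, for small $h\ne0$ there is a good element $w_h=f(t_0+h)+O(h^2)$. The polynomial
\[
\tilde f(t)=f(t)+\frac{q(t)}{q(t_0+h)}\bigl(w_h-f(t_0+h)\bigr)
\]
differs from $f$ by $O(h)$ on $\{|t|\le2\}$ and takes the value $w_h$ at $t_1=t_0+h$. This proves the claim.

Suppose now that there is a good element $w_0$, and let $\gamma(w_1)=1$. Start from $f(t)=(1-t)w_0+tw_1$ and $F=\{0\}$. Apply the claim infinitely often, with summable errors, each time adding $t_1$ to $F$. We arrange that each point produced serves as $t_0$ infinitely many times. In the limit we obtain a holomorphic map $f\colon\{|t|<2\}\to X$ with $f(1)=w_1$, which takes good values on a nonempty subset of the unit disc without isolated points. The set $\{t:0\in\spec(\gamma(f(t)))\}$ contains the closure of this subset, so it is uncountable. It does not contain $1$. This contradicts Theorem~\ref{az}.
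\end{proof}

We recall that a compact subset of $\C$ with countable boundary is countable, because a countable set does not separate the plane.

\begin{theorem}\label{zfc}
Let $A$ be an algebra with zero weak radical and let $D$ be a derivation of $A$. If every operator in $\cI$ has countable spectrum, then $D$ is continuous.
\end{theorem}

\begin{proof}
Suppose not, and take $I$, $U$, $E$, and $\cC$ from Proposition~\ref{red}. For $V\in\cM$, the boundary of $\spec(UV|_E)$ consists of approximate eigenvalues of $UV\in\cI$. Hence all elements of $\cC$ have countable spectrum.

We first construct a regular zero. By Lemma~\ref{weak}(i), after passing to the opposite algebra if necessary, there are $s\in I$ and $S\in\cM$ such that $T=SL_s$ is not quasinilpotent. Since $T\in\cI$, its spectrum has an isolated point $\mu\ne0$. Let $P$ be the corresponding Riesz projection. Let $\psi(\zeta)=1/\zeta$ near $\mu$ and $\psi=0$ near the rest of $\spec(T)$, and put $Q_0=\psi(T)S$. Then $Q_0$ lies in the norm closure $\overline\cM$ of $\cM$, and
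\[
Q_0L_s=P,\qquad Q_0A\subseteq PA\subseteq TA\subseteq I.
\]

Take a nonzero $v\in PA$. By the minimality of $I$, there is $V_1\in\cM$ with $e_0=UV_1v\ne0$. For the same reason, there is $V_2\in\cM$ such that $j=V_2e_0$ satisfies $\|Q_0\|\|j-s\|<1$. Then $Q_0L_j=P+Q_0L_{j-s}$ maps $PA$ onto itself. For $Q\in\overline\cM$, define $\gamma_Q$ on $X=A\oplus\C$ by
\[
\gamma_Q(a,\alpha)=(UV_1QR_aV_2-\alpha1)|_E .
\]
We have $\gamma_{Q_0}(a,0)e_0=UV_1Q_0L_ja$. Consequently, $\gamma_{Q_0}(X)e_0$ contains $UV_1PA$. Choose $a_0$ with $Q_0L_ja_0=v$ and put $w_0=(a_0,1)$. Then $\gamma_{Q_0}(w_0)e_0=0$, and
\[
g+\gamma_{Q_0}(w_0)g\in UV_1PA\qquad(g\in E).
\]
So $(w_0,e_0)$ is a regular zero of $\gamma_{Q_0}$. By Lemma~\ref{graves}, there is $Q\in\cM$ such that $\gamma=\gamma_Q$ has a regular zero $(w,e)$. Note that $1\in\gamma(X)\subseteq\cC$.

By Lemma~\ref{zero}, $\gamma(w)=0$, and so $\gamma(X)e=E$. Surjectivity is an open condition, and therefore $\cC e_1=E$ for all $e_1$ close to $e$. Together with Proposition~\ref{red}(ii), this shows that $\cC g=E$ for every nonzero $g\in E$.

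Let $C\in\cC$ satisfy $Ce=0$. Then $((w,1),e)$ is a regular zero of the map $(x,\zeta)\mapsto\gamma(x)+\zeta C$ on $X\oplus\C$, and Lemma~\ref{zero} gives $C=0$. Thus $C\mapsto Ce$ is injective on $\cC$.

Hence, for each nonzero $C\in\cC$, there is $C_1\in\cC$ with $C_1Ce=e$, and then $C_1C=1$. This means that $\cC$ is a normed associative division algebra. By the Gelfand--Mazur theorem, $\cC=\C1$. So $E=\cC e$ is one-dimensional, contrary to Proposition~\ref{red}(iii).
\end{proof}

\section{Continuity of derivations}\label{s4}

It remains to exclude uncountable spectra. Here the weak radical plays no role. We begin with an interpolation lemma.

Let $T$ be a bounded operator on a Banach space $Y$, and let $F\subseteq\C$ be finite. A \emph{solution} for the data $(b_\lambda)_{\lambda\in F}$ in $Y$ consists of vectors $v$ and $z_\lambda$ in $Y$ such that
\[
v-b_\lambda=(T-\lambda)z_\lambda\qquad(\lambda\in F).
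\]
Its \emph{size} is the largest of the norms of $v$ and the $z_\lambda$.

\begin{lemma}\label{interp}
Let $T$ and $F$ be as above.
\begin{enumerate}
\item[(i)] There is a constant $K_F$ such that all data $(b_\lambda)$ have a solution of size at most $K_F\max_\lambda\|b_\lambda\|$.
\item[(ii)] Fix a solution, $\varepsilon>0$, and $\lambda\in F$ such that $T-\lambda$ has dense range. If $\mu\notin F$ is close enough to $\lambda$, then the data extended by $b_\mu=b_\lambda$ have a solution $\tilde v$, $(\tilde z_\nu)$ with
\[
\|\tilde v-v\|<\varepsilon,\qquad\|\tilde z_\mu-z_\lambda\|<\varepsilon,\qquad\|\tilde z_\nu-z_\nu\|<\varepsilon\quad(\nu\in F).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $v=\sum_\lambda\ell_\lambda(T)b_\lambda$, where the $\ell_\lambda$ are the Lagrange polynomials of $F$. The vectors $z_\nu$ are obtained by dividing $\ell_\lambda(\zeta)-\ell_\lambda(\nu)$ by $\zeta-\nu$.

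(ii) Given $\delta>0$, choose $w_0$ with $\|(T-\lambda)w_0-z_\lambda\|<\delta$. For $\mu$ close to $\lambda$, the vector $r=(T-\mu)w_0-z_\lambda$ also has norm less than $\delta$. For $\nu\in F\setminus\{\lambda\}$, consider the polynomials
\[
q(\zeta)=\prod_{\omega\in F\setminus\{\lambda\}}\frac{\zeta-\omega}{\mu-\omega},\qquad
q_\mu(\zeta)=\frac{q(\zeta)-1}{\zeta-\mu},\qquad
q_\nu(\zeta)=\frac{q(\zeta)}{\zeta-\nu}.
\]
Their coefficients remain bounded as $\mu\to\lambda$. The vector $w=w_0+q_\mu(T)r$ satisfies $(T-\mu)w=z_\lambda+q(T)r$. Put
\begin{gather*}
\tilde v=v+(T-\lambda)q(T)r,\qquad \tilde z_\nu=z_\nu+(T-\lambda)q_\nu(T)r,\\
\tilde z_\lambda=(T-\mu)w,\qquad\tilde z_\mu=(T-\lambda)w.
\end{gather*}
Since $\tilde v-b_\lambda=(T-\lambda)(T-\mu)w$, this is a solution. All the differences in question are bounded by a fixed multiple of $\delta$.
\end{proof}

Let $\cT$ be the set of nonempty finite words in $0$ and $1$. We write $|t|$ for the length of $t\in\cT$, and $\sigma|n$ for the initial word of length $n$ of $\sigma\in\Omega$. Given absolutely summable families $(y_n)_{n\ge1}$ and $(x_t)_{t\in\cT}$, we put
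\[
y(\sigma)=\sum_n\sigma_ny_n\quad(\sigma\in\Omega),\qquad
x(\tau)=\sum_t\tau_tx_t\quad(\tau\in\{0,1\}^{\cT}).
\]
We let $D$ act on $A^m$ coordinatewise.

\begin{lemma}\label{tree}
Suppose that $T\in\cI$ has uncountable spectrum. Then there are an integer $m$, a bounded linear map $\rho\colon A^m\to B(A)$, an element $s\in A^m$, a number $c>0$, a continuous map $\lambda\colon\Omega\to\C$, absolutely summable families $(y_n)$ in $A^m$ and $(x_t)$ in $A\setminus\{0\}$, and functionals $\phi_t\in A^*$ of norm one, such that:
\begin{enumerate}
\item[(i)] $\|Dy_n-ns\|\le1$ for all $n$;
\item[(ii)] $|\phi_t(\rho(s)x_t)|\ge c\|x_t\|$ for all $t\in\cT$;
\item[(iii)] $\|\phi_t\circ(T-\lambda(\sigma))\|\le3\|x_t\|/n$ whenever $t=\sigma|n$;
\item[(iv)] for each $\tau\in\{0,1\}^{\cT}$ there is a continuous map $k_\tau\colon\Omega\to A$ with
\[
\rho\bigl(Dy(\sigma)\bigr)x(\tau)-k_\tau(\sigma)\in(T-\lambda(\sigma))A\qquad(\sigma\in\Omega).
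\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{stab}, there is a nonzero polynomial $p$ such that, on $Y=\overline{p(T)\Sep}$, the operator $T-\zeta$ has dense range for every $\zeta\in\C$. The boundary of $\spec(T)$ is uncountable, so it contains a nonempty compact perfect set $K$ on which $\zeta p(\zeta)$ does not vanish.

Write $T=\sum_{i=1}^mU_iM^i_{s_i}V_i$, where $U_i,V_i\in\cM$, $s_i\in\Sep$, and each $M^i$ is $L$ or $R$. Put $s=(s_1,\dots,s_m)$ and
\[
\rho(a)=p(T)\sum_{i=1}^mU_iM^i_{a_i}V_i\qquad(a\in A^m).
\]
Then $\rho(s)=p(T)T$ and $\rho(a)\Sep\subseteq Y$. By the Leibniz rule,
\begin{equation}\label{leib}
\rho(a)'=\rho(Da)+\rho_1(a)
\end{equation}
for some bounded linear map $\rho_1\colon A^m\to B(A)$.

Put $c=\min_{\zeta\in K}|\zeta^2p(\zeta)|/(3\|T\|)$. Each $\zeta\in K$ is an approximate eigenvalue of the adjoint of $T$, so there are $\phi\in A^*$ of norm one with $\|\phi\circ(T-\zeta)\|$ arbitrarily small. If this norm is small enough and $a\in A$ is a unit vector with $|\phi(a)|\ge1/2$, then $x=Ta$ satisfies
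\[
|\phi(\rho(s)x)|=|\phi(p(T)T^2a)|\ge|\zeta^2p(\zeta)|/3 .
\]
Therefore
\begin{equation}\label{pair}
0\ne x\in\Sep\quad\text{and}\quad|\phi(\rho(s)x)|\ge c\|x\|.
\end{equation}

We now argue by recursion, applying Lemma~\ref{interp} to $T|_Y$. At stage $n\geq1$ we are given a set $F_n=\{\lambda_t:|t|=n\}$ of $2^n$ distinct points of $K$; the set $F_1$ is arbitrary. Put $\varepsilon_0=1$, and choose $\varepsilon_n>0$ with
\[
\varepsilon_n\le\varepsilon_{n-1}/4,\qquad K_{F_n}\|\rho\|\varepsilon_n\le4^{-n}.
\]
Since $s\in\Sep^m$, there is $y_n$ satisfying (i) with $\|y_n\|\le\varepsilon_n$. By \eqref{pair}, for each word $t$ of length $n$ there are $x_t\in\Sep$ and $\phi_t$ satisfying (ii) with
\[
\|x_t\|=\varepsilon_n,\qquad\|\phi_t\circ(T-\lambda_t)\|\le\varepsilon_n/n.
\]

To each pair $(i,u)$ with $1\le i\le n$, $u\in\cT$, and $|u|\le n$, we attach the $Y$-valued data
\[
\lambda_t\longmapsto t_i\,\rho(y_i)x_u\qquad(|t|=n).
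\]
If $\max(i,|u|)<n$, a solution for these data is inherited from the previous stage. If $\max(i,|u|)=n$, we take a solution of size at most $4^{-n}$, which exists by Lemma~\ref{interp}(i).

To finish the stage, put $\lambda_{t0}=\lambda_t$ for $|t|=n$, and add new points $\lambda_{t1}\in K$ one at a time, with $|\lambda_{t1}-\lambda_t|\le\varepsilon_n/n$. There are only finitely many solutions to be extended, and $K$ is perfect. So, by Lemma~\ref{interp}(ii), we can choose the new points in such a way that each solution extends to $F_{n+1}$ with the following bounds: $v$ moves by at most $4^{-n}$, and the new vectors at $\lambda_{t0}$ and $\lambda_{t1}$ are within $4^{-n}$ of the old vector at $\lambda_t$.

Define $\lambda(\sigma)=\lim_n\lambda_{\sigma|n}$. We have $|\lambda(\sigma)-\lambda_{\sigma|n}|\le2\varepsilon_n/n$. Thus $\lambda$ is continuous and (iii) holds. For each pair $(i,u)$, the solutions converge uniformly to a vector $v_{iu}$ and a continuous map $z_{iu}\colon\Omega\to Y$ such that
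\[
v_{iu}-\sigma_i\rho(y_i)x_u=(T-\lambda(\sigma))z_{iu}(\sigma).
\]
If $\max(i,|u|)=n$, then $v_{iu}$ and $z_{iu}$ are bounded by $3\cdot4^{-n}$, and there are at most $n2^{n+1}$ such pairs. Given $\tau$, we may therefore sum over all $i$ and all $u$ with $\tau_u=1$. This yields a vector $v$ and a continuous map $z\colon\Omega\to Y$ with
\[
v-\rho(y(\sigma))x(\tau)=(T-\lambda(\sigma))z(\sigma)\qquad(\sigma\in\Omega).
\]
Apply $D$ to this identity and use \eqref{leib}. We find that
\[
\rho(Dy(\sigma))x(\tau)-k_\tau(\sigma)=-(T-\lambda(\sigma))Dz(\sigma),
\]
where
\[
k_\tau(\sigma)=Dv-\rho_1(y(\sigma))x(\tau)-\rho(y(\sigma))Dx(\tau)-T'z(\sigma).
\]
The vectors $Dv$ and $Dx(\tau)$ do not depend on $\sigma$, so $k_\tau$ is continuous. This proves (iv).
\end{proof}

The next proposition is the only place where (NM) is used.

\begin{proposition}\label{count}
Assume \textup{(NM)}. For every derivation $D$ of an algebra $A$, all operators in $\cI$ have countable spectrum.
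\end{proposition}

\begin{proof}
Suppose that $T\in\cI$ has uncountable spectrum, and apply Lemma~\ref{tree}. Define $h\colon\Omega\to\C^{\cT\times\cT}$ by
\[
h_{tu}(\sigma)=\phi_t\bigl(\rho(Dy(\sigma))x_u\bigr).
\]
The target space is Borel isomorphic to $\Omega$, and a continuous map from a subset of $\Omega$ to $\Omega$ has a Borel extension (see \cite{Ke} for these and the other facts on Borel sets used below). By (NM), $h$ therefore agrees with a Borel map $H$ on a non-meagre set $W$. Passing to a non-meagre subset, we may assume that $\|Dy(\sigma)\|\le C_0$ on $W$, for some constant $C_0$. Redefining $H$ as $0$ on a Borel set disjoint from $W$, we may also assume that
\[
|H_{tu}(\sigma)|\le C_0\|\rho\|\|x_u\|\qquad(\sigma\in\Omega,\ t,u\in\cT).
\]

There is a basic open set $O\neq\emptyset$ such that $W$ meets every nonempty open subset of $O$ in a non-meagre set. Fix $n$ so large that membership of $O$ does not depend on the $n$th coordinate and
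\[
cn-(1+2C_0)\|\rho\|\ge1.
\]
Let $O_1=\{\sigma\in O:\sigma_n=1\}$. For $\sigma\in O_1$, let $\sigma^-$ be obtained from $\sigma$ by changing its $n$th coordinate to $0$, so that $y(\sigma)=y(\sigma^-)+y_n$. The Borel map $\tilde H$ on $O_1$ given by
\[
\tilde H_{tu}(\sigma)=H_{tu}(\sigma^-)+\phi_t\bigl(\rho(Dy_n)x_u\bigr)
\]
then agrees with $h$ on $\tilde W=\{\sigma\in O_1:\sigma^-\in W\}$. Put $\Delta=\tilde H-H$. By (i) and (ii) of Lemma~\ref{tree}, there is a constant $C_1$ such that
\begin{equation}\label{diag}
|\Delta_{tu}(\sigma)|\le C_1\|x_u\|\quad\text{and}\quad|\Delta_{tt}(\sigma)|\ge\|x_t\|
\end{equation}
for all $\sigma\in O_1$ and $t,u\in\cT$.

Write $\theta_t(\sigma)=\|\phi_t\circ(T-\lambda(\sigma))\|$, and fix $\tau\in\{0,1\}^{\cT}$. Consider the Borel set of all $\sigma\in O_1$ for which there is $C\in\mathbb N$ with
\[
\Bigl|\sum_u\tau_uH_{tu}(\sigma)-\phi_t(k_\tau(\sigma))\Bigr|\le C\theta_t(\sigma)\qquad(t\in\cT).
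\]
By Lemma~\ref{tree}(iv), it contains $W\cap O_1$. It is thus non-meagre in every nonempty open subset of $O_1$. Having the Baire property, it is comeagre in $O_1$. The same argument applies to $\tilde H$ and $\tilde W$. Subtracting, we see that for comeagre many $\sigma\in O_1$ there is $C\in\mathbb N$ with
\begin{equation}\label{est}
\Bigl|\sum_u\tau_u\Delta_{tu}(\sigma)\Bigr|\le C\theta_t(\sigma)\qquad(t\in\cT).
\end{equation}

The map $k_\tau$ no longer appears in \eqref{est}, and the pairs $(\sigma,\tau)$ that satisfy \eqref{est} for some $C$ form a Borel set. By the Kuratowski--Ulam theorem, we can fix $\sigma\in O_1$ such that comeagre many $\tau$ satisfy \eqref{est} for some $C$. For a given $C$, the set of $\tau$ satisfying \eqref{est} is closed, by the first inequality in \eqref{diag}. By the Baire category theorem, one of these sets has nonempty interior. For all but finitely many $t$, this set contains two points that differ only in the coordinate $t$. Subtracting the corresponding inequalities, we get
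\[
|\Delta_{tt}(\sigma)|\le2C\theta_t(\sigma)
\]
for all but finitely many $t$. Take $t=\sigma|k$ with $k$ large. Then \eqref{diag} and Lemma~\ref{tree}(iii) give $\|x_t\|\le6C\|x_t\|/k$, a contradiction.
\end{proof}

Combining Theorem~\ref{zfc} with Proposition~\ref{count}, we obtain our main result.

\begin{theorem}\label{main}
Assume \textup{(NM)}. Then every derivation of a complete normed, not necessarily associative, complex algebra with zero weak radical is continuous. In particular, this conclusion is consistent with \textup{ZFC} if \textup{ZFC} is consistent.
\end{theorem}

An algebra is \emph{simple} if its product is nonzero and it has no ideals other than $\{0\}$ and $A$. A left ideal $M$ is \emph{modular} if there is $u\in A$ with $a-au\in M$ for all $a\in A$. The algebra is \emph{semisimple} if no nonzero ideal is contained in all maximal modular left ideals.

\begin{corollary}\label{cases}
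Assume \textup{(NM)}. All derivations of an algebra $A$ are continuous in each of the following cases:
\begin{enumerate}
\item[(i)] $A$ is simple;
\item[(ii)] $A$ is semisimple;
\item[(iii)] $A$ is a Banach--Lie algebra, and no nonzero ideal of $A$ consists of elements $x$ with $\ad x$ quasinilpotent.
\end{enumerate}
\end{corollary}

\begin{proof}
We check that the weak radical $J$ is zero (compare \cite{R}). Note that $L_j$ and $R_j$ are quasinilpotent for $j\in J$, which settles (iii).

In case (i), $FM(A)$ acts irreducibly on $A$, so its radical is zero. Thus $J$ lies in the annihilator of $A$, which is zero.

In case (ii), suppose that $J$ is not contained in some maximal modular left ideal $M$, and let $u$ be as above. Write $u=j+x$ with $j\in J$ and $x\in M$. Then $(1-R_j)a=(a-au)+ax\in M$ for all $a$. This is impossible, since $1-R_j$ is surjective.
\end{proof}

We now return to the commutator space. Here and in Corollary~\ref{cases}(iii), the norm of a Banach--Lie algebra is rescaled so as to be submultiplicative.

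\begin{corollary}\label{lie}
Assume \textup{(NM)}. Let $B$ be an associative Banach $\star$-algebra with a faithful $\star$-representation on a Hilbert space, and let $L$ be a closed self-adjoint Lie subalgebra of $B$ with zero center. Then every derivation of the Lie algebra $L$ is continuous. This applies to $L=\overline{[L^1(G),L^1(G)]}$ for every locally compact group $G$.
\end{corollary}

\begin{proof}
The weak radical of $L$ is preserved by the conjugate-linear automorphism $x\mapsto-x^\star$, so it is spanned by self-adjoint elements. Let $h$ be one of them, let $x\in L$, and let $\pi$ be the representation, which is automatically continuous. As $\ad h$ is quasinilpotent on $L$, the entire function
\[
\zeta\longmapsto\pi(e^{i\zeta\ad h}x)=e^{i\zeta\pi(h)}\pi(x)e^{-i\zeta\pi(h)}
\]
has exponential type zero. It is bounded on the real line, and hence constant. Thus $h$ is central in $L$, so $h=0$, and Theorem~\ref{main} applies.

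Now let $B=L^1(G)$ and let $z$ be central in $L=\overline{[B,B]}$. The derivation $d=\ad z$ of $B$ satisfies $d^2=0$. This gives $d(x)d(y)=0$, and then $d(x)yd(x)=0$, for all $x,y\in B$. As $B$ is semiprime, $z$ is central in $B$. The bounded function $\varphi=\overline{\operatorname{sgn}z}$ is then invariant under conjugation, so the functional $f\mapsto\int_Gf\varphi$ vanishes on $L$. Its value at $z$ is $\|z\|_1$, whence $z=0$.
\end{proof}

The closest earlier results are the theorems of Villena on nonassociative $H^*$-algebras with zero annihilator \cite{V1} and on semisimple Jordan--Banach algebras \cite{V2}. For Lie algebras, there are the results of de la Harpe \cite{H} on the classical Banach--Lie algebras of operators, and of Berenguer and Villena \cite{BV} on Lie derivations of semisimple Banach algebras. Like \cite{JS}, these hold in ZFC, and in this respect Theorem~\ref{main} does not supersede them. Each of them, however, relies on an underlying associative or Jordan structure or on a compatible inner product. Theorem~\ref{main} needs none of these, and its assumption on the algebra is exactly that of the uniqueness-of-norm theorem in \cite{R}. By Theorem~\ref{zfc}, a proof of Proposition~\ref{count} in ZFC would make it unconditional.

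\end{document}
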